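\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\Large\bf Maximal extended supersymmetry\\ on a circle with point singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the largest number $N$ of supercharges of a particle on a circle
with $m$ equally spaced point singularities. It is $N=2n+3$, where $2^n$ is the
largest power of two dividing $m$. For $m=2^n$ this exceeds the known value
$2n+1$. The supercharges are explicit first-order operators built from
reflections, and they contain two superpotentials. The upper bound covers all
connection conditions, all bounded interactions and supercharges of any form.
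It extends to arbitrary positions of the singularities and is sharp for a large
class of them. For equal spacing we also find the exact number of supercharges
allowed by each scale-invariant connection condition.
\end{abstract}

\section{Introduction}

A point singularity acts on a particle in one dimension through connection
conditions on the wavefunction and its derivative. When there are several
singularities, reflections that exchange the intervals between them can serve
as gamma matrices. A single spinless particle can then have extended
supersymmetry.

Uchino and Tsutsui studied supersymmetry on a line or an interval with a
singularity, and obtained $N=4$ on a pair of them \cite{UT}. Nagasawa, Sakamoto
and Takenaga found $N=2$ models on a circle with two singularities \cite{NST1}.
For a free particle on a circle with one singularity, F\"ul\"op, Tsutsui and
Cheon showed that all positive levels are doubly degenerate only under the
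periodic and antiperiodic conditions, and gave two supercharges in each case
\cite{FTC}. With $2^n$ equally spaced singularities, $N=2n$ was reached in
Ref.~\cite{NST2} and $N=2n+1$ in Ref.~\cite{NST3}. The latter paper also
classified the connection conditions compatible with its supercharges, and
lowered $N$ by making some of them incompatible.

Later work has treated the hidden supersymmetry of Aharonov--Bohm systems
\cite{CFJP,JNP}, geometric phases in the $N=2$ model with two singularities
\cite{Ohya}, and supercharges built from reflections in higher dimensions
\cite{Fujimoto}. To our knowledge, $2n+1$ has remained the largest value on a
circle with $2^n$ singularities. The classification in Ref.~\cite{NST3} starts
from a fixed list of supercharges, so it does not say whether others exist.

Here we show that two more exist and that no further one does. Let $\nu(m)$ be
the exponent of $2$ in $m$, with $\nu(0)=\infty$. For every number $m$ of
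equally spaced singularities we prove
\begin{equation}
N_{\max}=2\nu(m)+3. \label{main}
\end{equation}
For $m=2^n$, our models include a family of type B Hamiltonians of
Ref.~\cite{NST3}, with their $2n+1$ supercharges and two new ones. For arbitrary
positions we prove $N\le2\fl{\log_2m}+3$, as a consequence of a finer inequality
for the lengths of the arcs. We also show that $2n+1$ is the true maximum for
$m=2^n\ge2$ and equal spacing if, unlike in Ref.~\cite{NST3}, the connection
conditions may not link different singularities.

Section 2 defines the models and the discrete transformations. Section 3
constructs the $2n+3$ supercharges and examines their connection conditions and
spectrum. The upper bounds are proved in Section 4. Section 5 gives the exact
reduction of the supersymmetry caused by a connection condition, and Section 6
collects the results.

\section{Discrete transformations}

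Take a circle of circumference $L$ with $m\ge1$ singularities, which cut it into
arcs of lengths $\ell_1,\dots,\ell_m$. On the $e$-th arc we use a coordinate
$-\ell_e/2<y<\ell_e/2$, with either orientation, and write $\varphi_e(y)$ for
the wavefunction. The boundary values and the outward derivatives form two
vectors in $\C^{2m}=\C^m\otimes\C^2$,
\begin{equation}
\Phi_\varphi=\bigl(\varphi_e(\tfrac{\ell_e}2),\,\varphi_e(-\tfrac{\ell_e}2)\bigr)_{e},
\qquad
\Phi'_\varphi=\bigl(\varphi'_e(\tfrac{\ell_e}2),\,-\varphi'_e(-\tfrac{\ell_e}2)\bigr)_{e}.
\end{equation}
The matrix $J=I_m\otimes\sigma_1$ exchanges the two ends of each arc.

A \emph{model} is a Hamiltonian
\begin{equation}
H=p^2+V,\qquad p=-i\frac{d}{dy}, \label{H}
\end{equation}
acting on the functions that are of Sobolev class $W^{2,2}$ on each arc and obey
\begin{equation}
(1-U)\Phi_\varphi+iL_0(1+U)\Phi'_\varphi=0,\qquad U\in U(2m). \label{CC}
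\end{equation}
Here $L_0$ is a fixed length. As in Ref.~\cite{NST3}, the characteristic matrix
$U$ is arbitrary, so that (\ref{CC}) covers all self-adjoint connection
conditions \cite{BK}. The interaction $V$ is any symmetric operator on the
piecewise $W^{1,2}$ functions with
\begin{equation}
\|V\varphi\|\le C\|\varphi\|_\infty, \label{V}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. This admits every bounded hermitian
operator, local or not, and every real square-integrable potential. By the
Kato--Rellich theorem \cite{Kato}, $H$ is self-adjoint. Its spectrum is discrete
because its domain is compactly embedded in $L^2$.

Let $S$ be the hermitian involution that equals $-1$ on $\ker(1+U)$ and $+1$ on
the orthogonal complement. Diagonalizing $U$ brings (\ref{CC}) to the standard
form
\begin{equation}
(1-S)\Phi_\varphi=0,\qquad \tfrac12(1+S)\Phi'_\varphi=\Lambda\Phi_\varphi, \label{CCS}
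\end{equation}
with $\Lambda$ hermitian on the subspace $S=+1$. We call $S$ the
\emph{scale-invariant part} of the connection conditions. The free model with
$V=0$ and $\Lambda=0$ is denoted by $H_S$.

The Hamiltonians of Ref.~\cite{NST3} have the form (\ref{H}) up to a factor $2$,
provided that the superpotential has a square-integrable second derivative on
each arc. The conditions used there add a hermitian matrix times $\Phi_\varphi$
to $\Phi'_\varphi$, which affects only $\Lambda$. The supersymmetric
characteristic matrices found there are involutions and coincide with our $S$.

A model has $N$ \emph{supercharges} if there are hermitian operators
$Q_1,\dots,Q_N$ that map the span of its eigenfunctions into itself and satisfy
\begin{equation}
\{Q_a,Q_b\}=2H\delta_{ab} \label{alg}
\end{equation}
there. Each $Q_a$ then preserves every eigenspace, and $H\ge0$. Following
Ref.~\cite{NST3}, we do not demand a fermion number operator; we return to this
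point in Section 4.3. A supercharge is \emph{of first order} if, in terms of the
coordinate $x$ of the circle,
\begin{equation}
(Q\varphi)(x)=\sum_iA_i(x)\,\varphi'(\epsilon_ix+c_i)+(B\varphi)(x). \label{first}
\end{equation}
The sum is finite, $\epsilon_i=\pm1$, the $A_i$ are bounded measurable
functions, and $B$ is a bounded operator. The supercharges of
Refs.~\cite{NST2,NST3} are of this kind.

We shall often use the following standard fact about Clifford algebras.
\begin{quote}
(C) There are $N$ anticommuting hermitian involutions on $\C^d$ if and only if
$2^{\fl{N/2}}$ divides $d$, that is, $N\le2\nu(d)+1$.
\end{quote}

We now introduce the transformations. Extend a function $f$ on
$(-\ell/2,\ell/2)$ to the real line antiperiodically, $f(y+\ell)=-f(y)$, and set
\begin{equation}
(Pf)(y)=f(-y),\qquad (Kf)(y)=f(\tfrac\ell2-y),\qquad (Tf)(y)=if(y+\tfrac\ell2).
\end{equation}
These operators are unitary and square to one, so they are hermitian. We have
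$(PKf)(y)=f(y+\ell/2)$ and $(KPf)(y)=f(y-\ell/2)$. By antiperiodicity the two
reflections anticommute, and
\begin{equation}
PT=-TP=iK,\qquad TK=-KT=iP,\qquad KP=-PK=iT. \label{su2}
\end{equation}
The momentum $p$ commutes with $T$ and anticommutes with $P$ and $K$. The
algebra (\ref{su2}) itself is known. Correa, Falomir, Jakubsk\'y and Plyushchay
used it for the hidden supersymmetry of the planar Aharonov--Bohm problem at
half-integer flux \cite{CFJP}.

For $2^n$ equal arcs with alternating orientations, the transformations
$\{{\cal P}_k,{\cal Q}_k,{\cal R}_k\}$ of Ref.~\cite{NST3} with $k\le n$ act as
Pauli matrices on the arc label, and
\begin{equation}
P={\cal P}_{n+1},\qquad T={\cal Q}_{n+1}{\cal P}_{n+2},\qquad
K={\cal R}_{n+1}{\cal P}_{n+2}.
\end{equation}
Each of ${\cal Q}_{n+1}$, ${\cal R}_{n+1}$ and ${\cal P}_{n+2}$ creates
discontinuities at the midpoints of the arcs. In $T$ and $K$ these cancel on
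antiperiodic wavefunctions. This is what makes room for further supercharges
without further singularities.

\section{\boldmath $N=2n+3$ supersymmetry}

\subsection{\boldmath $N=2n+3$ supercharges}

Consider $r$ intervals of length $\ell$, where $2^n$ divides $r$. The Hilbert
space is $\C^r\otimes L^2(-\ell/2,\ell/2)$. By (C) there are anticommuting
hermitian involutions $\gamma_1,\dots,\gamma_{2n+1}$ on $\C^r$. Put
\begin{equation}
\Gamma_a=\gamma_aT\quad(a\le2n+1),\qquad \Gamma_{2n+2}=P,\qquad \Gamma_{2n+3}=K.
\end{equation}
Eq.~(\ref{su2}) gives $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$.

As superpotentials we take any real $C^1$ functions with
\begin{equation}
w(-y)=w(y),\quad w(\tfrac\ell2-y)=-w(y),\qquad
v(-y)=-v(y),\quad v(\tfrac\ell2-y)=v(y). \label{wv}
\end{equation}
Both change sign under $y\to y+\ell/2$. Hence they have period $\ell$ and
anticommute with $T$. The supercharges are
\begin{equation}
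Q_a=\Gamma_aD,\qquad D=Tp+wP+vK,\qquad a=1,\dots,2n+3. \label{Q}
\end{equation}

Each term of $D$ is a product of two commuting hermitian factors. The reflection
$P$ commutes with both factors of $wP$ and anticommutes with both factors of the
other two terms. The same is true of $K$, with $vK$ in place of $wP$. Therefore
$D$ commutes with $P$, $K$ and $T=iPK$, and so with every $\Gamma_a$. It follows
that $\{Q_a,Q_b\}=2D^2\delta_{ab}$. The cross terms in $D^2$ are
\begin{align}
\{Tp,wP\}&=iw'TP=w'K,\nonumber\\
\{Tp,vK\}&=iv'TK=-v'P,\\
\{wP,vK\}&=-wv\{P,K\}=0.\nonumber
\end{align}
No term linear in $p$ survives. The operators (\ref{Q}) thus satisfy (\ref{alg})
with
\begin{equation}
H=-\frac{d^2}{dy^2}+w^2+v^2+w'K-v'P, \label{Hmax}
\end{equation}
which has the form (\ref{H}) with a bounded $V$.

When $w=0$, the reflection $K$ drops out of $H$, and
\begin{equation}
Q_a=\gamma_a(p-ivP)\quad(a\le2n+1),\qquad
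Q_{2n+2}=iKp+ivT,\qquad Q_{2n+3}=-iPp+v .
\end{equation}
For $r=2^n$ this $H$ is twice the type B Hamiltonian of Ref.~\cite{NST3}, with
$-v$ the derivative of the superpotential used there. Up to factors $\pm\frac12$,
the supercharges of that paper are $Q_1,\dots,Q_{2n}$ and $Q_{2n+3}$. The
operators $Q_{2n+1}$ and $Q_{2n+2}$ are new.

\subsection{Connection conditions}

It remains to check that the algebra holds on the correct domain. On each
interval we impose
\begin{equation}
f(\tfrac\ell2)=-f(-\tfrac\ell2),\qquad f'(\tfrac\ell2)=-f'(-\tfrac\ell2). \label{anti}
\end{equation}
Let ${\cal A}^s$ be the space of functions whose antiperiodic extension is
locally $W^{s,2}$. Then ${\cal A}^2$ is exactly the domain defined by
(\ref{anti}). The operators $P$, $K$, $T$ preserve ${\cal A}^1$ and ${\cal A}^2$,
and $p$ is self-adjoint on ${\cal A}^1$. Since $wP+vK$ is bounded, $D$ and all
$Q_a$ are self-adjoint on ${\cal A}^1$.

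Multiplication by $w$ or $v$ also preserves ${\cal A}^1$. For $f\in{\cal A}^1$,
therefore, $Q_af\in{\cal A}^1$ holds if and only if $pf\in{\cal A}^1$. Every
product $Q_aQ_b$ thus has domain ${\cal A}^2$, and (\ref{alg}) is an operator
identity. In particular, $Q_a$ maps each eigenfunction to a function that obeys
(\ref{anti}) and is $C^1$ inside each interval.

For $m$ equal arcs we take the arcs themselves as the intervals, so that $r=m$.
Then (\ref{anti}) is (\ref{CC}) with $U=-J$. For $m=2^n$ this is the point
$(b_1,b_2)=(-1,0)$ of the family of Ref.~\cite{NST3}.

For unequal arcs, suppose that they can be divided into $2^n$ groups of total
length $\ell=L/2^n$ each. Lay the arcs of a group end to end. Require $\varphi$
and $\varphi'$ to be continuous at the junctions, and impose (\ref{anti}) on the
two remaining ends. This is (\ref{CC}) with $U$ a direct sum of blocks
$\pm\sigma_1$, and the construction applies with $r=2^n$. We have shown the
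following.

\begin{quote}
{\bf Result A.} \emph{If the arcs can be divided into $2^n$ groups of equal
total length, there are models with $2n+3$ first-order supercharges, one for each
pair $w,v$ obeying (\ref{wv}). In particular, $m$ equally spaced singularities
admit $N=2\nu(m)+3$.}
\end{quote}

\subsection{Degeneracy of the spectrum}

The operator $K$ commutes with $D$ and exchanges the sectors $P=\pm1$. It is
therefore enough to solve $Df=\lambda f$ for an even function $f$ on one
interval. Put $h=Kf$, which is odd. Since $Tf=-ih$, the equation and its image
under $K$ read
\begin{equation}
h'=(w-\lambda)f+vh,\qquad f'=(w+\lambda)h-vf, \label{dirac}
\end{equation}
to be solved on $0\le y\le\ell/4$ with
\begin{equation}
h(0)=0,\qquad h(\tfrac\ell4)=f(\tfrac\ell4). \label{diracbc}
\end{equation}
Conversely, a solution gives an eigenfunction if we set $f(y)=h(\ell/2-y)$ on
$[\ell/4,\ell/2]$ and extend it evenly.

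The condition $h(0)=0$ leaves at most one solution for each $\lambda$. Each
eigenvalue $\lambda$ thus contributes exactly $2r$ states of energy $\lambda^2$.
In particular, the number of zero energy states is $0$ or $2r$. If $w=0$ and
$\lambda=0$, then (\ref{dirac}) and (\ref{diracbc}) force first $h=0$ and then
$f=0$. The supersymmetry is spontaneously broken in this case, in agreement with
Ref.~\cite{NST3}.

With both superpotentials it can be unbroken. Let $\omega=\pi/\ell$ and
\begin{equation}
w=c\cos2\omega y,\qquad v=c\sin2\omega y,\qquad c\in\mathbb R .
\end{equation}
The system (\ref{dirac}) is real, so we may take $f,h$ real and write
$f+ih=e^{i\omega y}(F+iG)$ with real $F,G$. It becomes
\begin{equation}
F'=(c+\lambda+\omega)G,\qquad G'=(c-\lambda-\omega)F,\qquad G(0)=G(\tfrac\ell4)=0.
\end{equation}
Either $G=0$ and $F$ is constant, or $G$ is proportional to $\sin4j\omega y$. The
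eigenvalues are accordingly
\begin{equation}
\lambda=c-\omega,\qquad
\lambda=-\omega\pm\sqrt{c^2+16j^2\omega^2}\quad(j=1,2,\dots).
\end{equation}
At $c=\omega$ there are $2r$ supersymmetric vacua, namely $\cos\omega y$ and
$\sin\omega y$ on each interval. For all other $c$ the supersymmetry is broken.

\section{Upper bounds on the supersymmetry}

Consider any model with $N\ge1$ supercharges. On a level $E>0$ the operators
$Q_a/\sqrt E$ are anticommuting involutions, so $2^{\fl{N/2}}$ divides the
degeneracy. We shall transfer this divisibility to a finite matrix and read off
its consequences for the arcs. We call $k=\sqrt E$ the wave number of a level,
and count wave numbers with multiplicity.

\subsection{The free spectrum}

We first recall the secular equation for quantum graphs \cite{KS,BK}. Let
$\hat\ell={\rm diag}(\ell_1,\dots,\ell_m)\otimes I_2$. For a solution of
$-\varphi''=k^2\varphi$ with $k>0$, put
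$u_\pm=\Phi_\varphi\pm\Phi'_\varphi/(ik)$. Inserting plane waves shows that $u_-$
can be chosen freely and that $u_+=Je^{ik\hat\ell}u_-$. The conditions
(\ref{CCS}) with $\Lambda=0$ say that $u_-=Su_+$. Hence $k^2$ is a level of $H_S$
with degeneracy
\begin{equation}
\mu(k)=\dim\ker\bigl(1-\Omega(k)\bigr),\qquad \Omega(k)=SJe^{ik\hat\ell}. \label{mu}
\end{equation}
We use (\ref{mu}) to define $\mu(k)$ for all real $k$.

A real-analytic one-parameter family of unitary matrices has analytic
eigenvalues and analytic orthonormal eigenvectors \cite[Ch.~II]{Kato}. Write
these as $e^{i\theta_s(k)}$ and $z_s(k)$ for $\Omega(k)$. Differentiation gives
\begin{equation}
\theta_s'=z_s^\dagger\hat\ell z_s\in[\ell_{\min},\ell_{\max}],\qquad
\sum_{s=1}^{2m}\theta_s'=2L. \label{speed}
\end{equation}
The positive wave numbers of $H_S$ are the points where some $\theta_s$ crosses
$2\pi\mathbb Z$. Their number in an interval of unit length is therefore
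uniformly bounded.

Fix a real $\kappa$. By Dirichlet's approximation theorem there are
$t_j\to\infty$ with
\begin{equation}
e^{it_j\ell_e}\to e^{i\kappa\ell_e}\qquad(e=1,\dots,m). \label{tj}
\end{equation}
For any such sequence, $\Omega(t_j)\to\Omega(\kappa)$. Exactly $\mu(\kappa)$
eigenvalues of $\Omega(t_j)$ then tend to $1$, and the others stay away from $1$.
By (\ref{speed}), for every sufficiently small $\delta>0$,
\begin{equation}
{\cal N}_S\bigl([t_j-\delta,t_j+\delta]\bigr)=\mu(\kappa)\quad
\text{for all large }j. \label{window}
\end{equation}
Here ${\cal N}_S(I)$ is the number of wave numbers of $H_S$ in $I$. We write
${\cal N}_H(I)$ for the same count for $H$.

\subsection{Levels at high energy}

For local potentials, it is known that the wave numbers of a quantum graph
approach those of a scale-invariant free model \cite{Kurasov}. We need this for
nonlocal $V$, together with the form of the eigenfunctions, so we give a direct
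proof.

Let $\psi$ be a normalized eigenfunction of $H$ with large wave number $k$. On
each arc,
\begin{equation}
\psi_e(y)=\alpha_e\cos ky+\beta_e\sin ky+\frac1k\int_0^y\sin k(y-s)\,(V\psi)_e(s)\,ds .
\end{equation}
By (\ref{V}), the last term and its derivative divided by $k$ are
$O(\|\psi\|_\infty/k)$. The first two terms have squared norm
$(\ell_e/2+O(1/k))(|\alpha_e|^2+|\beta_e|^2)$. Hence
$\|\psi\|_\infty\le C(1+\|\psi\|_\infty/k)$, where $C$ denotes constants
depending only on the model. There are only finitely many low levels, so
$\|\psi\|_\infty$ and $\|V\psi\|$ are bounded over all normalized eigenfunctions.
Uniformly in $y$,
\begin{equation}
\begin{aligned}
\psi_e&=\alpha_e\cos ky+\beta_e\sin ky+O(1/k),\\
\psi_e'/k&=-\alpha_e\sin ky+\beta_e\cos ky+O(1/k).
\end{aligned}\label{plane}
\end{equation}
The same bounds hold for $H_S$.

Let $\phi$ be a normalized eigenfunction of $H_S$ with wave number $\tilde k$.
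The vectors $\Phi_\phi$ and $\Phi_\psi$ lie in the subspace $S=+1$, and
$\Phi'_\phi$ lies in the subspace $S=-1$. Integration by parts and (\ref{CCS})
give
\begin{equation}
(k^2-\tilde k^2)\langle\phi,\psi\rangle
=\langle\phi,V\psi\rangle-\Phi_\phi^\dagger\Lambda\Phi_\psi .
\end{equation}
The right-hand side is bounded, so
\begin{equation}
|\langle\phi,\psi\rangle|\le\frac{C}{(k+\tilde k)\,|k-\tilde k|}. \label{overlap}
\end{equation}

Fix $0<\delta\le1$ and let $\phi$ run over an orthonormal eigenbasis of $H_S$.
Since the $\tilde k$ have bounded density, (\ref{overlap}) implies
\begin{equation}
\sum_{|\tilde k-k|\le\delta}|\langle\phi,\psi\rangle|^2\ge1-\frac{C_\delta}{k^2}. \label{mass}
\end{equation}
Let $I\subset[t,\infty)$ be an interval of length at most one, and let $I^\delta$
be its closed $\delta$-neighbourhood. Sum (\ref{mass}) over orthonormal
eigenfunctions $\psi$ with $k\in I$, and apply Bessel's inequality to each
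$\phi$. This gives $(1-C_\delta/t^2)\,{\cal N}_H(I)\le{\cal N}_S(I^\delta)$.
Both counts are integers and the second is bounded. For large $t$, therefore,
\begin{equation}
{\cal N}_H(I)\le{\cal N}_S(I^\delta).
\end{equation}
In particular, the wave numbers of $H$ also have bounded density. As
(\ref{overlap}) is symmetric, we may now exchange the two models and obtain
${\cal N}_S(I)\le{\cal N}_H(I^\delta)$ for large $t$.

Apply (\ref{window}) with half-widths $\delta$ and $3\delta$. The two
inequalities show that
${\cal N}_H([t_j-2\delta,t_j+2\delta])=\mu(\kappa)$ for small $\delta$ and large
$j$. Let ${\cal E}_j$ be the sum of the eigenspaces of $H$ in this window. Since
the same count holds for every smaller $\delta$,
\begin{equation}
\dim{\cal E}_j=\mu(\kappa),\qquad
\text{all wave numbers in ${\cal E}_j$ are }t_j+o(1). \label{cluster}
\end{equation}
The space ${\cal E}_j$ consists of complete positive levels. Hence
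\begin{equation}
2^{\fl{N/2}}\ \text{ divides }\ \mu(\kappa)\quad\text{for every real }\kappa. \label{div}
\end{equation}
This condition no longer involves $V$, $\Lambda$ or the form of the
supercharges.

\subsection{Constraints on the arcs}

Suppose that $N\ge2n+2$, and put $q=2^n$. Then $2q$ divides every
$\mu(\kappa)$. Fix $\tau>0$ and let
\begin{equation}
Z(k)=\sum_{k<\kappa\le k+2\pi\tau}\mu(\kappa),
\end{equation}
which is a multiple of $2q$. For a unitary matrix $\Omega$, let $\Theta(\Omega)$
be the sum of its eigenphases, each taken in $[0,2\pi)$. Counting the crossings
of $2\pi\mathbb Z$ with the help of (\ref{speed}), we find
\begin{equation}
Z(k)=2\tau L-\frac{\Theta(\Omega(k+2\pi\tau))-\Theta(\Omega(k))}{2\pi}. \label{Z}
\end{equation}

Average (\ref{Z}) over $k=0,2\pi\tau,4\pi\tau,\dots$. The last term telescopes
and $\Theta$ is bounded, so the mean is $2\tau L$. The smallest value of $Z$ is
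then a multiple of $2q$ that does not exceed $2\tau L$:
\begin{equation}
\min_kZ(k)\le2q\fl{\tau L/q}. \label{Zup}
\end{equation}

For a lower bound, write $\Omega(k+2\pi\tau)=\Omega(k)e^{iX}$, where $X\ge0$ is
diagonal with entries $2\pi(\tau\ell_e-\fl{\tau\ell_e})$, each occurring twice.
Follow the eigenphases of $\Omega(k)e^{isX}$ from $s=0$, where we take them in
$[0,2\pi)$, to $s=1$. As in (\ref{speed}), none of them decreases and their sum
grows by $\tr X$. Reducing the final values modulo $2\pi$ cannot raise them.
Thus $\Theta(\Omega(k)e^{iX})\le\Theta(\Omega(k))+\tr X$, and (\ref{Z}) gives
\begin{equation}
Z(k)\ge2\sum_e\fl{\tau\ell_e}\quad\text{for all }k. \label{Zlow}
\end{equation}
Combining (\ref{Zup}) and (\ref{Zlow}), we obtain
\begin{equation}
\sum_{e=1}^m\fl{\tau\ell_e}\le q\fl{\frac{\tau L}{q}}\qquad
\text{for all }\tau>0. \label{floor}
\end{equation}

At $\tau=1/\ell_{\max}$ the left-hand side is positive, so $\ell_{\max}\le L/q$.
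Since $L\le m\ell_{\max}$, we get $q\le m$, with equality only for equal arcs. If
all arcs have length $\ell$, the choice $\tau=1/\ell$ gives $m\le q\fl{m/q}$, so
that $q$ divides $m$. Together with Result A, this proves (\ref{main}).

\begin{quote}
{\bf Result B.} \emph{In any model with $N\ge2n+2$, the arcs obey (\ref{floor})
with $q=2^n$. Consequently $N\le2\fl{\log_2m}+3$ for arbitrary positions. For
equal spacing the maximum of $N$ over all models is $2\nu(m)+3$.}
\end{quote}

The bound for arbitrary positions is attained for every $m$. One places
$2^{\fl{\log_2m}}$ of the points at equal distances and the rest anywhere, and
uses Result A.

If a fermion number operator $(-1)^F$ is demanded, it supplies one more
anticommuting involution on each positive level. The bounds then hold for $N+1$.
They remain sharp, because $(-1)^F=K$ commutes with (\ref{Hmax}) and
anticommutes with $Q_1,\dots,Q_{2n+2}$. For equal spacing the maximum is then
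$2\nu(m)+2$.

\subsection{Unequal spacing}

The necessary condition (\ref{floor}) and the sufficient condition of Result A
agree for many other configurations. Call the positions \emph{hierarchical} if
the arcs fall into families such that
\begin{itemize}
\item of any two lengths in one family, one is an integer multiple of the other;
\item the shortest lengths $u_1,\dots,u_g$ of the families are linearly
independent over $\mathbb Q$.
\end{itemize}
Examples are equal spacing, all positions obtained by repeatedly bisecting arcs,
and generic positions.

Assume (\ref{floor}) for such positions. We first show that it holds for each
family separately. Write $\ell_e=n_eu_{i(e)}$, where $i(e)$ is the family of the
arc and $n_e$ is a positive integer. For $x\in\mathbb R^g$ define
\begin{equation}
\Delta(x)=q\fl{\frac1q\sum_en_ex_{i(e)}}-\sum_e\fl{n_ex_{i(e)}} .
\end{equation}
This function has period $q$ in each variable, and it is unchanged when the
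variables are increased by sufficiently small amounts. By (\ref{floor}) it is
nonnegative on the ray $x=\tau(u_1,\dots,u_g)$, which is dense modulo $q$ by
Kronecker's theorem. Hence $\Delta\ge0$ everywhere. Setting all variables but one
to zero gives (\ref{floor}) for a single family, with its own total length $L'$
in place of $L$.

Next we distribute that family among $q$ groups of capacity $L'/q$, by the
greedy method for bin packing with divisible sizes \cite{CGJ}. Take the arcs in
order of decreasing length, and put each into any group where it fits. When an
arc of length $\ell$ comes up, all lengths already placed are multiples of
$\ell$. If it fitted nowhere, each group would hold exactly
$\ell\fl{L'/(q\ell)}$. The sum of $\fl{\ell_e/\ell}$ over the family would then be
at least $q\fl{L'/(q\ell)}+1$, contrary to (\ref{floor}) at $\tau=1/\ell$.

All arcs are therefore placed, and every group is full because the capacities
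add up to $L'$. Uniting the groups of the different families gives $q$ groups of
length $L/q$.

\begin{quote}
{\bf Result C.} \emph{For hierarchical positions the maximum of $N$ is $2n+3$,
where $2^n$ is the largest power of two such that the arcs can be divided into
$2^n$ groups of equal total length. In particular, it is $3$ when the lengths are
linearly independent over $\mathbb Q$.}
\end{quote}

\section{Reduction of the supersymmetry}

\subsection{General discussion}

A connection condition that excludes some supercharges from a given list may
admit others that are not on the list. We now count all of them. Throughout this
section the $m$ arcs have the same length $\ell$.

Let $\mu_\theta$ be the multiplicity of $e^{i\theta}$ as an eigenvalue of $SJ$.
The nonzero $\mu_\theta$ are the nonzero values of $\mu(k)$, and they are the
degeneracies of the positive levels of $H_S$. By (\ref{div}), every model with
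scale-invariant part $S$ has at most
\begin{equation}
N(S)=2\min_\theta\nu(\mu_\theta)+1 \label{NS}
\end{equation}
supercharges. The model $H_S$ attains this number. On each level $E>0$ one takes
$Q_a$ to be $\sqrt E$ times the involutions provided by (C), and at $E=0$ one
takes $Q_a=0$. These supercharges need not be of first order, and the count of
first-order ones is more delicate.

Let $n_{\sigma\sigma'}$ be the dimension of the subspace $S=\sigma$, $J=\sigma'$,
so that $\mu_0=n_{++}+n_{--}$. By the normal form for two projections
\cite{Halmos}, the orthogonal complement of these four subspaces is an
orthogonal sum of invariant planes. In each plane $S$ and $J$ are traceless, and
$SJ$ has eigenvalues $e^{\pm i\theta}$ with $0<\theta<\pi$. From $\tr J=0$ we get
\begin{equation}
\tr S=2(n_{++}-n_{--})=2(n_{+-}-n_{-+}). \label{trS}
\end{equation}
The integer $\frac12\tr S$ is the index studied by Fulling, Kuchment and Wilson
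\cite{FKW}.

If $\tr S=0$, the common eigenvectors pair up into planes with $S=J$
($\theta=0$) or $S=-J$ ($\theta=\pi$), again with $S$ and $J$ traceless. There
are then $m$ planes in all. We denote by $r_\theta$ the number with angle
$\theta\in[0,\pi]$, so that
\begin{equation}
\mu_0=2r_0,\qquad \mu_\pi=2r_\pi,\qquad
\mu_{\pm\theta}=r_\theta\quad(0<\theta<\pi). \label{rtheta}
\end{equation}

Suppose now that a model has $N\ge1$ first-order supercharges. Each map
$x\mapsto\epsilon_ix+c_i$ in (\ref{first}) takes the form $y\mapsto\pm y+c$ on
finitely many pieces of the arcs. Choose $t_j\to\infty$ with $e^{it_jc}\to1$ for
all these $c$ and for $c=\ell/2$. Then (\ref{tj}) holds with $\kappa=0$, and
$\dim{\cal E}_j=\mu_0$. For $\alpha,\beta\in\C^m$ put
\begin{equation}
\chi_j[\alpha,\beta]=\alpha\cos t_jy+\beta\sin t_jy .
\end{equation}
By (\ref{plane}) and (\ref{cluster}), every unit vector $\psi\in{\cal E}_j$
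satisfies
\begin{equation}
\psi=\chi_j[\alpha,\beta]+o(1),\qquad
\psi'/t_j=\chi_j'[\alpha,\beta]/t_j+o(1) \label{chi}
\end{equation}
uniformly in $y$, with bounded $\alpha$ and $\beta$.

Take an orthonormal basis of each ${\cal E}_j$. Pass to a subsequence along which
the coefficients $(\alpha,\beta)$ of the basis vectors and the matrices of
$Q_a/t_j$ converge. The limiting coefficients are orthonormal for the squared
norm $\frac\ell2(|\alpha|^2+|\beta|^2)$. Moreover,
$\Phi_\psi\to\alpha\otimes(1,1)$ and $\Phi'_\psi/t_j\to\beta\otimes(1,-1)$. Thus
(\ref{CCS}) becomes
\begin{equation}
(1-S)\bigl(\alpha\otimes(1,1)\bigr)=0,\qquad
(1+S)\bigl(\beta\otimes(1,-1)\bigr)=0.
\end{equation}
The solutions form a space ${\cal K}_c\oplus{\cal K}_s$ of cosines and sines,
with dimensions $n_{++}$ and $n_{--}$. Its total dimension is $\mu_0$, so the
limiting vectors are a basis of it. The limits $q_a$ of $Q_a/t_j$ are therefore
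anticommuting hermitian involutions on ${\cal K}_c\oplus{\cal K}_s$.

By (\ref{chi}), the matrix elements of $q_a$ can be computed by applying the
expression (\ref{first}) to the functions $\chi_j$ and letting $j\to\infty$. Our
choice of $t_j$ gives $\sin t_j(\pm y+c)=\pm\sin t_jy+o(1)$. Hence, in $L^2$,
\begin{equation}
t_j^{-1}Q_a\chi_j[\alpha,0]=g(y)\sin t_jy+o(1),
\end{equation}
where $g$ is bounded and independent of $j$. By the Riemann--Lebesgue lemma, the
overlap of this function with any $\chi_j[\alpha',0]$ tends to zero. In the same
way, the matrix elements between two sines tend to zero.

Each $q_a$ therefore exchanges ${\cal K}_c$ and ${\cal K}_s$. This forces
$n_{++}=n_{--}$, that is, $\tr S=0$. It also shows that the operator equal to
$+1$ on ${\cal K}_c$ and $-1$ on ${\cal K}_s$ anticommutes with every $q_a$. We
thus have $N+1$ anticommuting involutions in dimension $2r_0$, and (C) gives
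$N\le2\nu(r_0)+2$. (If $\mu_0=0$, both conclusions are immediate.) Combining this
with (\ref{NS}) and (\ref{rtheta}), we find $N\le N_1(S)$, where
\begin{equation}
N_1(S)=\begin{cases}
0,&\tr S\ne0,\\[2pt]
\min\Bigl\{2\nu(r_0)+2,\ 2\nu(r_\pi)+3,\
\displaystyle\min_{0<\theta<\pi}\bigl(2\nu(r_\theta)+1\bigr)\Bigr\},&\tr S=0.
\end{cases}\label{N1}
\end{equation}

It remains to show that $H_S$ attains this bound when $\tr S=0$. Two traceless
hermitian involutions of a plane are determined, up to unitary equivalence, by
their angle $\theta$. Hence there is a unitary matrix $G$ with
\begin{equation}
GJG^\dagger=J,\qquad
GSG^\dagger=\bigoplus_{e=1}^m
\begin{pmatrix}0&e^{i\theta_e}\\e^{-i\theta_e}&0\end{pmatrix}.
\end{equation}
The first equation means that
$G=G_+\otimes\frac{1+\sigma_1}2+G_-\otimes\frac{1-\sigma_1}2$ with
$G_\pm\in U(m)$. Define
\begin{equation}
{\cal G}=G_+\frac{1+P}2+G_-\frac{1-P}2 ,
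\end{equation}
which extends to $m$ arcs the parity rotations of Ref.~\cite{FTC}. This unitary
operator commutes with $d^2/dy^2$ and acts as $G$ on both $\Phi_\varphi$ and
$\Phi'_\varphi$. Conjugation by it preserves the form (\ref{first}). It turns
$H_S$ into $m$ free loops, with $\varphi_e$ and $\varphi_e'$ twisted by the phase
$e^{i\theta_e}$.

On the $r_\theta$ loops with a common twist $\theta$, the operators $\gamma_ap$
give $2\nu(r_\theta)+1$ supercharges. For $\theta=0$ we can add $iPp$, which is
self-adjoint, squares to $p^2$ and anticommutes with them. For $\theta=\pi$,
Section 3 with $w=v=0$ gives $2\nu(r_\pi)+3$ supercharges. Taking direct sums
yields $N_1(S)$ supercharges.

\begin{quote}
{\bf Result D.} \emph{For equal spacing, a model with scale-invariant part $S$
has at most $N(S)$ supercharges, and at most $N_1(S)$ first-order supercharges.
The free model $H_S$ attains both numbers.}
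\end{quote}

\subsection{Examples}

\noindent{\bf (a) Uniqueness of the maximal connection condition.}
Let $m=2^n$, with arbitrary positions, and suppose that $N\ge2n+2$. By Section
4.3 the spacing must be equal. By (\ref{div}) every eigenvalue of $SJ$ then has
multiplicity $2m$, so $S$ is a multiple of $J$. Since both are involutions,
$S=\pm J$. This extends the degeneracy result of Ref.~\cite{FTC} for one
singularity. Eq.~(\ref{N1}) gives $N_1(J)=2n+2$. Hence $2n+3$ first-order
supercharges on $2^n$ singularities require equal spacing and $S=-J$, as in
Section 3.

\medskip
\noindent{\bf (b) Exact reduction to any smaller number.}
Start from the free model with $S=-J$, and change the twist on $2^j$ of the arcs,
where $0\le j\le\nu(m)$. Then $r_\pi=m-2^j$ is divisible by $2^j$. A new twist
$\theta=0$ gives $N_1=2j+2$, and a twist $0<\theta<\pi$ gives $N_1=2j+1$. Every
integer from $1$ to $2\nu(m)+3$ is thus the exact maximal number of first-order
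supercharges of some model.

\medskip
\noindent{\bf (c) The connection conditions of Ref.~\cite{NST3}.}
Let $m=2^n\ge2$. The matrices $U(b_1,b_2)$ of the $N=2n+1$ models are traceless
and obey $\{U,J\}=2b_1$, so all planes have $\cos\theta=b_1$. For $|b_1|<1$ we
get $N(S)=N_1(S)=2n+1$, and no superpotential can lead to a further supercharge.
For $b_1=1$ and $b_1=-1$ we get $N_1=2n+2$ and $2n+3$. These are the two points at
which Ref.~\cite{NST3} observed a doubling of the degeneracy.

The type I matrices of the $N=2n$ models commute with $J$ and have
$\tr U=\tr UJ=0$. Hence $r_0=r_\pi=2^{n-1}$ and $N_1=2n$, so the reduction is
exact among first-order supercharges. The type II matrices are traceless and obey
$\{U,J\}=2a_1$, in the notation of that paper, so $N_1\ge2n+1$. For a free
particle they give no reduction at all, because a different set of $2n+1$
first-order supercharges exists.

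\medskip
\noindent{\bf (d) Local connection conditions.}
Suppose that $U\in U(2)^m$ links only the two sides of each singularity. The same
is then true of $S$. For odd $m$, Result B gives $N\le3$. This value is attained
locally by the construction of Section 3.2 with one group, keeping the arcs in
their order on the circle.

For even $m$, give the singularities alternating signs. Let $Y$ be the diagonal
matrix that multiplies each boundary value by the sign of its singularity. It
commutes with $S$ and anticommutes with $J$, so $\mu_0=\mu_\pi$. Also
$\mu_{-\theta}=\mu_\theta$, because $J(SJ)J=(SJ)^{-1}$. Therefore
\begin{equation}
m=\mu_0+\sum_{0<\theta<\pi}\mu_\theta .
\end{equation}
By (\ref{div}), $2^{\fl{N/2}}$ divides $m$, that is, $N\le2\nu(m)+1$. The local
condition $S=I_m\otimes\sigma_3$ has $r_{\pi/2}=m$ and attains this bound with
first-order supercharges.

\section{Summary}

We have found the maximal extended supersymmetry of a circle with any number $m$
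of equally spaced point singularities. Two reflections that anticommute on
antiperiodic functions lead to $2\nu(m)+3$ first-order supercharges, with
supersymmetry either broken or unbroken. The degeneracies at high energy exclude
any larger number, for all connection conditions and all interactions obeying
(\ref{V}). Table 1 lists the maxima, each of which is attained by first-order
supercharges. Table 2 evaluates the general counts (\ref{NS}) and (\ref{N1}) for
the connection conditions of Ref.~\cite{NST3}.

For fixed positions that are not hierarchical, Result A and the inequality
(\ref{floor}) give lower and upper bounds on the maximum. We have not determined
its exact value in general.

\begin{table}[htbp]
\centering
\caption{Maximal number of supercharges with $m$ singularities}
\begin{tabular}{|l|l|c|}\hline
positions & connection conditions & maximal $N$\\ \hline
equally spaced & $U(2m)$ & $2\nu(m)+3$\\
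equally spaced & local, $U(2)^m$ & $\max\{3,\,2\nu(m)+1\}$\\
best choice & $U(2m)$ & $2\fl{\log_2m}+3$\\
hierarchical & $U(2m)$ & $2n+3$, with $n$ as in Result C\\
generic & $U(2m)$ & $3$\\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{Supercharges of a free particle for $2^n$ equally spaced singularities.
The last two columns remain upper bounds in the presence of interactions.}
\begin{tabular}{|l|c|c|c|}\hline
characteristic matrix & Ref.~\cite{NST3} & $N_1(S)$ & $N(S)$\\ \hline
$b_1=-1$ & $2n+1$ & $2n+3$ & $2n+3$\\
$b_1=+1$ & $2n+1$ & $2n+2$ & $2n+3$\\
$|b_1|<1$ & $2n+1$ & $2n+1$ & $2n+1$\\
type II, $|a_1|<1$, $a_2\ne0$ & $2n$ & $2n+1$ & $2n+1$\\
type I & $2n$ & $2n$ & $2n+1$\\ \hline
\end{tabular}
\end{table}

\end{document}
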